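\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\gh}{\widehat g}
\DeclareMathOperator{\slk}{sl}

\begin{document}

\title{Symplectic hats distinguish transverse knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective hat for a transverse knot in the standard contact 3-sphere is a symplectic surface that the knot bounds in the complement of a Darboux ball in $\CP$. Etnyre and Golla asked whether the least genus of a hat can tell apart transverse knots having the same knot type and self-linking number. We show that it can: infinitely many knot types have two quasipositive representatives with self-linking number $-1$, exactly one of which has a hat of genus zero.

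The obstruction comes from cutting the projective plane along a symplectic disk, which yields uniruled caps for transverse surgeries on the boundary of the disk. For hats that arise from cobordisms to torus links, we show that the least degrees of two representatives with the same classical invariants can differ by an arbitrarily large amount.
\end{abstract}

\maketitle

\section{Introduction}

A transverse knot in $(S^3,\xi_{std})$ that bounds a symplectic surface in the 4-ball must be quasipositive \cite{BO}. On the concave side there is no such restriction. Etnyre and Golla \cite{EG} proved that every transverse knot $T$ bounds a symplectic surface in the complement of a Darboux ball in $\CP$, and they called such a surface a \emph{projective hat}. The \emph{hat genus} $\gh(T)$, the least genus of a hat, is an invariant of transverse isotopy. Question 1.6 of \cite{EG} asks whether it can distinguish representatives of a knot type that have the same self-linking number. We answer this affirmatively.

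\begin{theorem}\label{main}
Infinitely many smooth knot types have two quasipositive transverse representatives with self-linking number $-1$, one with $\gh=0$ and the other with $\gh>0$.
\end{theorem}

The knot types are constructed below. We do not decide the case of twist knots, which is raised in the same question.

One source of hats is a symplectic cobordism from $T$ to the torus link $T(d,d)$, thought of as $d$ Hopf fibers. Capping it with $d$ complex lines gives a hat of degree $d$. Among hats of this kind the dependence on the transverse representative is unbounded.

\begin{theorem}\label{cables}
For each $r\ge2$ there are smoothly isotopic quasipositive transverse knots $T_r$ and $T_r'$, both with self-linking number $-1$, such that:
\begin{itemize}
\item There is a symplectic concordance from $T_r$ to the standard unknot $T(1,1)$.
\item There is no symplectic cobordism from $T_r'$ to $T(d,d)$ for any $d<r$.
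\end{itemize}
\end{theorem}

For unrestricted hats we prove only the gap in Theorem \ref{main}. That theorem combines an obstruction with a construction. The obstruction concerns the admissible transverse surgeries of Gay \cite{Gay}, which are recalled in Section \ref{apps}.

\begin{theorem}\label{obstruction}
Suppose that $T$ has a projective hat that is a disk of degree $1$ or $2$. Then for all sufficiently large $n$, every strong symplectic filling of admissible $(-n)$-surgery on $T$ has $b_2^+\le1$.
\end{theorem}

Mark and Tosun \cite[Theorem 1.2]{MT} showed that deleting a neighborhood of a symplectic disk from a filling leaves a weak filling of an inadmissible surgery. We use the concave counterpart of that operation, which we construct directly as a symplectic cut. It produces a uniruled cap in the sense of Li, Mak and Yasui \cite{LMY}, and we then follow their method of constraining fillings.

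\begin{theorem}\label{examples}
There are smoothly isotopic quasipositive transverse knots $T$ and $T'$, both with self-linking number $-1$, such that:
\begin{enumerate}
\item[(a)] For every transverse knot $J$ there is a symplectic concordance from $T\#J$ to $J$.
\item[(b)] For all sufficiently large $n$, admissible $(-n)$-surgery on $T'$ has a strong filling with $b_2^+\ge2$.
\end{enumerate}
\end{theorem}

Both knots are images of a standard unknot in $S^1\times S^2$ under surgery on a second knot. The two surgeries agree smoothly and differ only in the contact structure on the surgery torus. For $T$ we use a Legendrian knot with many stabilizations of both signs. Part (a) then rests on an approximation theorem of Dimitroglou Rizell \cite{DR}, which he and Golovko \cite{DRG} used to reverse Lagrangian concordances between stabilized knots. For $T'$ we use an admissible surgery. We do not estimate the number of stabilizations, so the knots are not explicit. The knot $T$ is nontrivial, slice and quasipositive with $\gh(T)=0$, so Question 1.8 of \cite{EG} also has a negative answer.

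Section \ref{apps} fixes conventions and derives Theorem \ref{main} from Theorems \ref{obstruction} and \ref{examples}. Section \ref{proofs} proves those two theorems, and then Theorem \ref{cables}.

\section{Applications}\label{apps}

\subsection{Cobordisms, hats and surgeries}
A \emph{symplectic cobordism from $T_-$ to $T_+$} is a properly embedded symplectic surface in the symplectization $\R\times S^3$ that is cylindrical over $T_\pm$ at the two ends. It is a \emph{concordance} if it is an annulus. Hats may be taken to be cylindrical near the boundary \cite[Section 2]{EG}. Coning off a hat gives a cycle in $\CP$, whose degree $d>0$ is the \emph{degree} of the hat. A concordance from $T_-$ to $T_+$ turns a hat for $T_+$ into a hat for $T_-$ of the same genus and degree. A hat of genus $g$ and degree $d$ for a knot $T$ satisfies the adjunction formula \cite[Section 2]{EG}
\begin{equation}\label{adj}
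\slk(T)=d^2-3d+1-2g.
\end{equation}

All angular coordinates lie in $\R/\Z$. A \emph{standard neighborhood} of a transverse knot is a solid torus with contact structure $\ker(d\theta+\rho\,d\phi)$, where $\theta$ runs along the knot, $\phi$ is meridional and $\rho$ is the squared radius. \emph{Admissible $(-n)$-surgery} deletes $\{\rho<1/n\}$ and collapses the orbits of $\partial_\theta-n\partial_\phi$ on the new boundary. Changing the framing only shifts $n$ by a constant. Theorem \ref{obstruction} holds for any fixed standard neighborhood. For large $n$, the same contact manifold is obtained by Legendrian surgery on a link inside the neighborhood \cite[Theorem 3.2]{BE}.

We use the theorem of Gromov and McDuff \cite{Gr,Mc1} in the following form. If a strong filling of $(S^3,\xi_{std})$ is Weinstein or has Euler characteristic $1$, then its completion is symplectomorphic to $\C^2$, by a map that is cylindrical at infinity. The \emph{standard unknot} is the unknot with self-linking number $-1$. In a tight manifold it is unique up to transverse isotopy \cite{El1}.

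\subsection{Representatives with different hat genus}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorems \ref{obstruction} and \ref{examples}]
Take $T$ and $T'$ from Theorem \ref{examples}. The standard unknot has a disk hat contained in a complex line. Applying part (a) repeatedly gives $\gh(T^{\#m})=0$ for all $m\ge1$.

By \eqref{adj}, a disk hat for $T'$ would have degree $1$ or $2$. Theorem \ref{obstruction} and part (b) exclude this, so $\gh(T')>0$. In particular $T$ and $T'$ are not transversely isotopic. Hence their common knot type is nontrivial, and the knot types of the $T^{\#m}$ are pairwise distinct.

Let $J=T^{\#(m-1)}$. It is quasipositive with $\slk(J)=-1$, so it is the closure of a product of $q-1$ positive bands on $q$ strands, for some $q$. Starting from a braid for $T'$, add $q$ split trivial strands and then $q$ positive bands to reach $T'\#J$. Births of standard unknots and positive band attachments are realized by symplectic cobordisms \cite[Section 2]{EG}, and here they compose to a concordance from $T'$ to $T'\#J$. Therefore $\gh(T'\#J)>0$. The knots $T\#J$ and $T'\#J$ are the required representatives.
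\end{proof}

\section{Proof of Main Theorems}\label{proofs}

\subsection{Cutting along a symplectic disk}
Let $(X,\omega)$ be a symplectic 4-manifold that is compact apart from a cylindrical negative end $((-\infty,0]\times Y,d(e^s\alpha))$. Choose a compatible almost complex structure and a section $\sigma$ of $\Lambda^2_\C TX$, both translation invariant on the end, such that the zero set of $\sigma$ is a 2-cycle. Let $\kappa(X)$ be the integral of $\omega$ over this cycle. It converges because of the factor $e^s$.

Suppose that $W$ is a strong filling of $Y$. For $s\ll0$, truncate $X$ at level $s$ and glue in $W$, enlarged by a collar and with its form scaled by a fixed multiple of $e^s$. This gives a closed symplectic manifold $(X\cup W,\omega_s)$. Extending $\sigma$ over $W$ independently of $s$, we find
\begin{equation}\label{kappa}
c_1(X\cup W)\cdot[\omega_s]=\kappa(X)+O(e^s).
\end{equation}

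\begin{proof}[Proof of Theorem \ref{obstruction}]
Let $X$ be $\CP$ minus the center of the Darboux ball, and let $A$ be the area of a line. Taking $W$ to be a ball in \eqref{kappa} shows that $\kappa(X)=3A$ for every choice of $\sigma$. Extend the hat by the cylinder over $T$ to a properly embedded symplectic plane $H\subset X$. Its area is $L=dA$, where $d\le2$.

Consider $\{0<a\le L,\ b\ge0\}\times T^2$ with the form $da\wedge d\theta+db\wedge d\phi$. Collapse the $\phi$-circles over $b=0$ and the $\theta$-circles over $a=L$. The result $Q$ is the product of $\C$ with a punctured disk of area $L$.

On the standard neighborhood of $T$, use the framing that extends over $H$. The symplectization of this neighborhood has Liouville form $a(d\theta+\rho\,d\phi)$. Setting $b=a\rho$ identifies its negative end with a subset of $Q$. The areas and framings agree, so the symplectic neighborhood theorem extends this identification along $H$. That is, for some $\rho_0,\delta>0$ we get a symplectic embedding into $X$ of
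\[
Q_0=\{b\le\min(\rho_0a,\delta)\}\subset Q
\]
that takes $\{b=0\}$ to $H$ and is the given identification for small $a$.

Let $n>\max(1/\rho_0,L/\delta)$. Remove the wedge $\{b<a/n\}\subset Q_0$ from $X$, and collapse the orbits of $\partial_\theta-n\partial_\phi$ over the line $b=a/n$. This symplectic cut has one orbifold point. It lies over the vertex $(L,L/n)$, where the inward normals to the edges are $(-1,n)$ and $(-1,0)$. Resolve it by truncating the vertex with short edges having normals $(-1,j)$ for $0<j<n$, and call the resulting manifold $X_n$. The line $b=a/n$ passes through the origin, so $X_n$ has a cylindrical negative end, over admissible $(-n)$-surgery on $T$.

We now compare $\kappa(X_n)$ with $\kappa(X)$. On the toric regions of $X$ and $X_n$, choose torus-invariant almost complex structures that are cylindrical on the ends and agree near the outer boundary of $Q_0$. There take $\sigma=\partial_\theta\wedge\partial_\phi$. Use a common generic extension over the rest of the two manifolds. In each toric region $\sigma$ vanishes positively, with multiplicity one, exactly over the edges, and the area over an edge is its affine length.

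The cut removes the bottom edge, of length $L$, and a piece of the edge $a=L$ of length $L/n$. It adds the edge from $(0,0)$ to $(L,L/n)$, of affine length $L/n$. The resolution changes the total by as little as we please. Hence $\kappa(X_n)$ can be made arbitrarily close to
\[
3A-L=(3-d)A>0.
\]
If $W$ is a strong filling of the surgery, then \eqref{kappa} gives $c_1\cdot[\omega_s]>0$ on $X_n\cup W$ for $s\ll0$. By Taubes \cite{Ta}, a closed symplectic 4-manifold with $b_2^+\ge2$ has $c_1\cdot[\omega]\le0$. So $b_2^+(W)\le1$.
\end{proof}

\subsection{Open books and a link in $S^1\times S^2$}\label{books}
Let $P=(\R/\Z)\times S^2$ carry its tight contact structure. It is supported by the open book with trivial monodromy and page $(\R/\Z)\times I$, where $I$ is an arc joining the poles of $S^2$. Let $\gamma$ be the core of this annulus.

Plumb positive Hopf bands, with cores $a$ and $b$, along the arcs $\{0\}\times I$ and $\{1/2\}\times I$. Each plumbing replaces the two binding strands by a clasp. The binding becomes a closed chain of two unknots: $B$, near $[0,1/2]\times I$, and $B'$, near $[1/2,1]\times I$. Then plumb two more positive Hopf bands, with cores $c$ and $c'$, in a small ball, so as to add a trefoil summand to $B$.

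The resulting open book still supports the tight structure on $P$. Its page $F$ has genus two and two boundary components, and its monodromy is the product of right-handed twists
\[
h=\tau_c\tau_{c'}\tau_a\tau_b.
\]
The curves $c$ and $\gamma$ are disjoint, and their union does not separate $F$. We will use the spheres
\[
S=\{3/4\}\times S^2,\qquad S'=\{1/4\}\times S^2.
\]
The sphere $S$ misses $B$ and meets $\gamma$ once. The sphere $S'$ misses $B'$, and we may assume that it meets $B$ only at the poles.

The transverse knot $B'$ is a standard unknot. Indeed,
\[
\slk(B)+\slk(B')+2\operatorname{lk}(B,B')=-\chi(F)=4.
\]
The Bennequin inequality gives $\slk(B)\le1$ and $\slk(B')\le-1$, and the two clasps give $\operatorname{lk}(B,B')\le2$. So equality holds in all three.

Let $M$ be the contact manifold supported by the open book with page $F$ and monodromy
\[
\psi=\tau_c\tau_\gamma^{-1}.
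\]
We again write $B\cup B'$ for its binding, and we fix an explicit contact form on the complement of the binding.

Complete $F$ by two ends with coordinates $(f,\theta)$, $f\ge1$. Choose annuli around $c$ and $\gamma$ with oriented coordinates $(x,\theta)$, $|x|\le1$. Let $F_0$ be the complement of their interiors in the completed surface; it is connected. Choose a 1-form $\beta$ with $d\beta>0$ that equals $\frac14x\,d\theta$ on the annuli and $f\,d\theta$ on the ends.

The mapping torus of $\psi$ is the union of $F_0\times S^1$, with circle coordinate $\phi$, and two \emph{necks} $[-1,1]\times T^2$ with coordinates $(x,u,\phi)$. A neck is attached by
\[
u=\theta\ \text{ near }x=-1,\qquad u=\theta+\epsilon\phi\ \text{ near }x=1.
\]
The two twists in $\psi$ have opposite handedness, so $\epsilon=+1$ on one neck and $\epsilon=-1$ on the other. Let $w(x)$ be a monotone function that equals $0$ near $-1$, equals $\epsilon$ near $1$, and has $\int_{-1}^1w=\epsilon$. Set
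\[
\alpha=d\phi+\beta\ \text{ on }F_0\times S^1,\qquad
\alpha=\tfrac14x\,du+\Bigl(1-\tfrac14\int_{-1}^xw\Bigr)d\phi\ \text{ on the necks}.
\]
These formulas match and define a positive contact form. Its Reeb field $R$ is $\partial_\phi$ on $F_0\times S^1$, and is a positive multiple of $\partial_\phi+w\,\partial_u$ on the necks. On the ends, $\ker\alpha=\ker(d\theta+\rho\,d\phi)$ with $\rho=1/f$. So $\ker\alpha$ extends over the binding as the supported contact structure, and the ends provide standard neighborhoods of $B$ and $B'$.

\begin{lemma}\label{finger}
There is a Legendrian link $\eta\subset M-(B\cup B')$ such that Legendrian surgery on $\eta$ turns the contact pair $(M,B')$ into $(P,B')$. Moreover, the image $K\subset P$ of $B$ has the following properties.
\begin{enumerate}
\item $K$ meets $S$ transversely in one point.
\item $K$ is homotopic in $P-B'$ to a knot $K_0$ that meets $S'$ transversely in one point.
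\end{enumerate}
\end{lemma}

\begin{proof}
We have $h=\tau_\gamma\,\psi\,\tau_{c'}\tau_a\tau_b$. Realize the nonseparating curves $\gamma,c',a,b$ as Legendrian knots $\eta_1,\dots,\eta_4$ on distinct pages of $M$, in the order given by this factorization. Legendrian surgery on them gives $P$ with the open book above \cite{Et2}, and a meridian of $\eta_1$ becomes a longitude of $\gamma$.

Let $\delta$ be the half of the arc $\{1/4\}\times I$ that joins $\gamma$ to the north pole. In $M$ it corresponds to an arc from $\eta_1$ to $B$. Approximate it by a Legendrian arc that crosses $B$ and stops just beyond the crossing. Near this arc choose coordinates in which the contact structure is $\ker(dz-y\,dx)$, the arc lies on the $x$-axis, $B$ is the $z$-axis, and $\eta_1$ has a cusp at the start of the arc.

Pull the cusp along the arc to form a thin finger with front $z=\pm g(x)$. This is a Legendrian isotopy of $\eta_1$ in the complement of $B'\cup\eta_2\cup\eta_3\cup\eta_4$. If $g'(0)\ne0$, the two sides of the finger pass on opposite sides of $B$, so the finger encircles $B$ once. The sign of $g'(0)$ determines the direction in which it does so. Let $\eta$ be the link with $\eta_1$ modified in this way. Surgery on $\eta$ still gives $(P,B')$.

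Retracting the finger by a smooth isotopy changes $B$ into its band sum with a meridian of $\eta_1$. So in $P$ the knot $K$ is a band sum of $B$ with a parallel copy of $\gamma$. The band has core $\delta$ and some number of twists, and we may give the copy of $\gamma$ either orientation. Choose the orientation opposite to that of the northern strand of $B$. Since $B$ and the band miss $S$, we get (1).

Let $K_0$ be the corresponding band sum of $B$ and $\gamma$ along a flat band in the page. It is homotopic to $K$ in $P-B'$, because the twisting of a band does not affect the homotopy class. The flat band removes the points where $\gamma$ and the northern strand of $B$ cross $S'$. Only the south pole remains, which gives (2).
\end{proof}

From now on $V$ denotes a fixed standard neighborhood of $B'$ in $M$, of the form $\{\rho\le\text{const}\}$. We take it so thin that it misses $\eta$ and that, viewed in $P$, it misses $S'$ and the homotopy in (2). It lies in a ball in $P-S'$.

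\subsection{Concordance and stabilization}
We use the following result of Dimitroglou Rizell \cite[Theorem 1.1]{DR}. Suppose that a concordance between Legendrian knots, in the symplectization of a contact 3-manifold, is totally real for a compatible almost complex structure that is cylindrical near the ends. After lengthening, it can be $C^0$-approximated by a Lagrangian concordance, whose ends are obtained from the original ones by $k$ positive and $k$ negative stabilizations, for some large $k$.

\begin{lemma}\label{lagr}
There are Legendrian knots $\Lambda$ and $\Lambda_0$, smoothly isotopic in $P-V$ to $K$ and $K_0$, and a Lagrangian concordance from $\Lambda$ to $\Lambda_0$ in $\R\times(P-V)$. The contact framing of $\Lambda$ can be made as negative as we wish.
\end{lemma}

\begin{proof}
We first find a smooth concordance, by the tubing argument behind the concordance light bulb theorem \cite{DNPR,Yi}. The trace of a generic homotopy from $K$ to $K_0$ is an immersed annulus in $[0,1]\times(P-V)$, which we take to be a product near the ends. For $t$ near $1$, the spheres $\{t\}\times S'$ are disjoint and have trivial normal bundles, and each meets the annulus once. Assign one of these spheres to each double point. Join the double points to their spheres by disjoint arcs in the annulus, each leaving its double point along one sheet. Tube the other sheet along the arc into the sphere. The result is an embedded annulus.

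Isotope its ends to be Legendrian, and let $I_+$ and $I_-$ be the algebraic numbers of its positive and negative complex points. Up to sign conventions, $I_++I_-$ is the normal Euler number relative to the contact framings, and $I_+-I_-$ is the difference of the rotation numbers measured along the annulus. Stabilizing the top end therefore changes exactly one of $I_\pm$ by one, and the sign of the stabilization determines which. Stabilizing the bottom end makes the opposite change.

Thus we can arrange that $I_+=I_-=0$. Equal stabilizations at both ends preserve this condition, so the framing can also be made arbitrarily negative. The $h$-principle for totally real embeddings \cite{EM} now makes the annulus totally real by a $C^0$-small isotopy relative to its ends. The approximation theorem finishes the proof.
\end{proof}

Choose $\Lambda$ so that the framing of Legendrian surgery on $\Lambda$ corresponds to the slope $-N$ on $K$, with $N$ large. Here slopes are measured in the standard neighborhood of $B$ from Section \ref{books}. We require that $\{\rho\le 1/N\}$ lie in a smaller standard neighborhood that misses $\eta$ and to which \cite[Theorem 3.2]{BE} applies. Define three contact manifolds:
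\begin{itemize}
\item $Y$ is Legendrian surgery on $\Lambda\subset P$.
\item $Y'$ is admissible $(-N)$-surgery on $K\subset P$.
\item $Y_0$ is Legendrian surgery on $\Lambda_0\subset P$.
\end{itemize}
Each is an integer surgery on a knot that is isotopic to one meeting a sphere $\{t\}\times S^2$ once, so each is diffeomorphic to $S^3$. Each bounds a Weinstein domain made from $S^1\times B^3$ by attaching 2-handles, so each is the standard contact sphere. All three contain $V$, and there is an orientation-preserving diffeomorphism $Y\to Y'$ that is the identity on $V$.

We define $T$ to be $B'\subset Y$, and $T'$ to be $B'\subset Y'$. These knots are smoothly isotopic.

\begin{lemma}\label{unknots}
Let $U\subset V$ be a transverse knot that is a standard unknot in $P$. Then $U$ is quasipositive with self-linking number $-1$ in each of $Y$, $Y'$ and $Y_0$. In $Y_0$ it is the standard unknot.
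\end{lemma}

\begin{proof}
The knot $U$ bounds a symplectic disk in $S^1\times B^3$, and hence in each of the three Weinstein domains. By Gromov--McDuff it then bounds a symplectic disk in the 4-ball. So it is quasipositive with self-linking number $-1$ \cite{BO}.

Since $V$ lies in a ball in $P-S'$, the unknot $U$ bounds a disk in $P-S'$. The knot $K_0$ meets $S'$ once. We can therefore remove the intersections of this disk with $K_0$ by running nested tubes along $K_0$ to parallel copies of $S'$. Thus $U$ bounds an embedded disk in $P-K_0$, and it is unknotted in $Y_0$.
\end{proof}

\begin{proposition}\label{concordance}
For every transverse knot $J\subset V$ there is a symplectic concordance from $J\subset Y$ to $J\subset Y_0$.
\end{proposition}

\begin{proof}
Take a compact piece $[0,s_1]\times P$ of the symplectization in which the concordance of Lemma \ref{lagr} runs from $\Lambda$ to $\Lambda_0$. Attach a Weinstein handle to the top along $\Lambda_0$. The concordance and the core of the handle form a Lagrangian disk with boundary $\Lambda\subset\{0\}\times P$.

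By the Lagrangian neighborhood theorem, the union of this disk with $\{0\}\times P$ has a thin neighborhood consisting of a collar and a Weinstein handle attached along $\Lambda$. Remove this neighborhood. What remains is a strong cobordism $E$ from $Y$ to $Y_0$ with $\chi(E)=0$. It contains a piece of the symplectization of $V$ running from one end to the other, and so it contains a symplectic cylinder over $J$.

Glue a ball to the concave end of $E$. By Gromov--McDuff, the completion of the result is $\C^2$, with its standard end. After a compactly supported Hamiltonian isotopy, the glued ball is standardly embedded near its center. Deleting the center identifies the completion of $E$ with $\R\times S^3$, by a symplectomorphism that is cylindrical at both ends. The cylinder over $J$ becomes the required concordance.
\end{proof}

Lemma \ref{unknots}, applied to $B'$, shows that $T$ and $T'$ are quasipositive with self-linking number $-1$. To obtain Theorem \ref{examples}(a), apply Proposition \ref{concordance} to $B'\#J$, with the summand tied in a Darboux ball in $V$.

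\subsection{Fillings of the surgeries}\label{fillings}
Let $M_n$ be obtained from $M$ by admissible $(-N)$-surgery on $B$ and admissible $(-n)$-surgery on $B'$, where $n$ is large. That is, we cut off the two ends of the mapping torus at $f=N$ and $f=n$, and collapse.

Near the first cut, put $\phi'=\phi+N\theta$ and $t^2=N-f$. Then $(t,\theta)$ are polar coordinates on the new meridian disk, and $\alpha=d\phi'-t^2d\theta$. The same holds at the second cut. So $\alpha$ descends to a contact form on $M_n$, and $R=\partial_\phi$ away from the necks.

\begin{lemma}\label{negative}
The manifold $M_n$ carries a negative contact structure transverse to $R$.
\end{lemma}

\begin{proof}
On each neck take the kernel of $d\phi+p(x)\,du$, where $p'<0$, $p(-1)=1$ and $p(1)=p_1\in(0,1)$. This form is negatively contact. Its value on $\partial_\phi+w\partial_u$ is $1+wp$, which is positive because $w\ge-1$, $0<p\le1$, and $w=0$ where $p=1$.

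Near the two sides of the neck, this plane field is the kernel of $d\phi+\beta_-$, where
\[
\beta_-=p\,d\theta\ \text{ near }x=-1,\qquad
\beta_-=\frac{p}{1+\epsilon p}\,d\theta\ \text{ near }x=1.
\]
Near the two cuts put $\beta_-=(2N-f)\,d\theta$ and $\beta_-=(2n-f)\,d\theta$. At the first cut this gives $d\phi+\beta_-=d\phi'+t^2d\theta$, which descends to a negative contact form. The second cut is similar.

We have now defined $\beta_-$, with $d\beta_-<0$, along the whole boundary of the truncated surface $F_0$. Its integral over that boundary is
\[
N+n+\sum_{\text{necks}}\Bigl(1-\frac{p_1}{1+\epsilon p_1}\Bigr).
\]
On the neck with $\epsilon=-1$, choose $p_1$ so close to $1$ that this number is negative. Since $F_0$ is connected, $\beta_-$ then extends over it with $d\beta_-<0$. The kernel of $d\phi+\beta_-$ completes the negative contact structure, and it is transverse to $\partial_\phi$.
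\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
We argue as Eliashberg and Thurston do for taut foliations \cite{ET}. Consider $([0,1]\times M_n,d(e^s\alpha))$. Its top boundary is strongly convex. Its bottom boundary is $-M_n$, on which the plane field of Lemma \ref{negative} is a positive contact structure. The form $d\alpha$ is nondegenerate on that plane field, because its kernel is spanned by $R$. So the bottom boundary is weakly convex.

A weakly convex boundary component can be closed off by a symplectic cap \cite{El2,Et1}, and the cap can be chosen with $b_2^+\ge2$ \cite[Section 4]{OS}. This gives a strong filling of $M_n$ with $b_2^+\ge2$.

The link $\eta$ is disjoint from the surgery regions. Attaching Weinstein handles along $\eta$ changes the boundary to the result of admissible $(-N)$-surgery on $K$ and admissible $(-n)$-surgery on $B'$ in $P$. This is admissible $(-n)$-surgery on $T'$, and the filling still has $b_2^+\ge2$.
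\end{proof}

\subsection{Cables}
Fix $r\ge2$. Let $C\subset V$ be the $(r,1)$-cable of $B'$, with respect to the Seifert framing in $P$. We realize it as a linear curve on a torus very close to $B'$, where it is positively transverse. It is the closure of $\sigma_1\cdots\sigma_{r-1}$ along a standard unknot, so it is a standard unknot in $P$.

Let $T_r$ be $C\subset Y$, and let $T_r'$ be $C\subset Y'$. Lemma \ref{unknots} and Proposition \ref{concordance} give everything in Theorem \ref{cables} except the statement about cobordisms from $T_r'$.

For that statement, choose a torus $\{f=m\}$ inside $V$ that encloses $C$, with $m$ an integer. Perform contact $(+1)$-surgery on a leaf of its characteristic foliation. By \cite[Section 3.1]{BE}, this replaces $V$ by another solid torus $V^*$ with a torus-invariant contact structure, and it leaves a neighborhood of $B'\cup C$ unchanged. The meridian is changed by a Dehn twist along the leaf. So the meridian of $V^*$ meets a $\phi$-circle of $\partial V$ once.

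Let $Z$ be obtained from $M$ by this surgery and by admissible $(-N)$-surgery on $B$. Legendrian surgery on a push-off of the leaf cancels the $(+1)$-surgery \cite{DG}. Together with surgery on $\eta$, it gives a Weinstein cobordism from $Z$ to $Y'=S^3$ that contains a cylinder from $C$ to $T_r'$.

Give $Z$ a contact form that equals $\alpha$ outside $V^*$ and is torus invariant on $V^*$. On a small solid torus $V_C$ with core $B'$ that contains $C$ in its interior, we take the form to be
\[
\frac{d\theta+\rho\,d\phi}{1+\nu\rho},
\]
where $\nu$ is the slope of $C$. The Reeb field on $V_C$ is $\partial_\theta+\nu\partial_\phi$, so $C$ is a Reeb orbit.

\begin{lemma}\label{orbits}
If a closed Reeb orbit of $Z$ bounds a disk $D$, then the orbit is disjoint from $V_C$ and $|D\cdot C|\ge r$.
\end{lemma}

\begin{proof}
The solid tori at $B$ and $B'$ both have meridians meeting the $\phi$-circle once. So the complement of the two necks in $Z$ is a circle bundle over a four-holed sphere, whose fibers are the $\phi$-circles. It follows that the neck tori are incompressible, that the fiber has infinite order in $\pi_1(Z)$, and that $\pi_2(Z)=0$.

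An orbit outside $V^*$ is either a multiple of a fiber or an essential curve on a neck torus, so it is not contractible. The group $\pi_1(V^*)$ is generated by the fiber. Hence a contractible orbit in $V^*$ is a nonzero multiple of the meridian of one of the concentric tori. No such orbit lies in $V_C$. A meridian disk meets $C$ algebraically $r$ times, and since $\pi_2(Z)=0$ the number $D\cdot C$ does not depend on the choice of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cables}]
We combine arguments of McDuff \cite{Mc2} and Hofer \cite{Ho} with a count of intersections. Suppose that there is a symplectic cobordism from $T_r'$ to $T(d,d)$. Form $X$ by stacking, from the bottom up:
\begin{itemize}
\item the negative half of the symplectization of $Z$;
\item the Weinstein cobordism from $Z$ to $S^3$;
\item a piece of the symplectization of $S^3$ containing the given cobordism;
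\item the complement of a round ball in $\CP$.
\end{itemize}
Let $\ell$ be the line at infinity. On $X-\ell$ the symplectic form has a primitive that extends the Liouville form of the end. The cylinder over $C$, the given cobordism and $d$ pieces of complex lines form a properly embedded symplectic surface $\Sigma\subset X$ with $\Sigma\cdot\ell=d$.

Perturb the contact form on $Z$ to a nondegenerate one, keeping $C$ as an orbit. The area of $\ell$ bounds the actions of all orbits that occur below. For a small enough perturbation, those orbits are close to orbits of the original form, so the conclusion of Lemma \ref{orbits} applies to them. Choose a compatible almost complex structure that is cylindrical on the end and makes $\Sigma$ and $\ell$ holomorphic.

Consider the holomorphic spheres in the class of $\ell$. They are embedded with self-intersection $1$, so by automatic transversality they sweep out an open subset of $X$. Exactness of $X-\ell$ forces every nonconstant closed curve to meet $\ell$ positively, so these spheres cannot degenerate to nodal curves. If they all stayed in a compact set, the subset they sweep out would be nonempty, open and compact. This is impossible, since $X$ is connected and noncompact. So some sequence of them reaches arbitrarily far into the end.

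A subsequence converges to a holomorphic building of genus zero with at least one level in $\R\times Z$ \cite{BEHWZ}. By exactness, every nonconstant component of the top level meets $\ell$ positively, so there is just one such component. Each lower component has a positive puncture and so is joined upward to this one. Since the genus is zero, a nonconstant component of the lowest level has exactly one puncture. It is therefore a holomorphic plane.

By Lemma \ref{orbits} and positivity of intersections, this plane meets $\R\times C$ in at least $r$ points, counted with multiplicity. These intersections persist in the approximating spheres. Those spheres meet $\Sigma$ positively, with total intersection number $d$. Hence $d\ge r$.
\end{proof}

\end{document}
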